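\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,amscd}

\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{para}[thm]{}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem{que}[thm]{Question}

\newcommand{\zz}{\mathbb Z}
\newcommand{\pp}{\mathbb P}
\newcommand{\hh}{\mathbb H}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cX}{\mathcal X}
\newcommand{\tR}{\widetilde R}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\DM}{DM}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Fil}{Fil}
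\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\title{Subtle Characteristic Classes for\\ Non-Split Orthogonal Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Smirnov and Vishik showed that the motivic cohomology of the Nisnevich classifying space of a split orthogonal group is polynomial in the subtle Stiefel--Whitney classes. We extend their theorem to every non-degenerate quadratic form $q$ over every field of characteristic not $2$. The mod $2$ motive of $BO(q)$ is a direct sum of geometric motives, one for each polynomial degree. On each stratum of constant Witt index the cohomology is polynomial, with generators that depend on the index. For excellent forms, in particular for Pfister forms and for all real forms, we compute the motivic cohomology of $BO(q)$ and show that it is generated in polynomial degree one.
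\end{abstract}

\section{Introduction}

Let $q$ be a non-degenerate quadratic form of dimension $n$ over a field $k$ of characteristic not $2$. The group $O(q)$ has two classifying spaces in the sense of F.\,Morel and V.\,Voevodsky \cite{MV}. The \'etale one depends only on $n$. The Nisnevich one, $BO(q)$, depends on the form. A.\,Smirnov and A.\,Vishik \cite{SV} observed that its cohomology classes give invariants of torsors which are finer than the classical ones. Their main theorem \cite[Theorem 3.1.1]{SV} treats the split form over a field containing $\sqrt{-1}$. It says that the motivic $\zz/2$-cohomology of $BO(q)$ is then a polynomial algebra on the subtle Stiefel--Whitney classes $u_1,\dots,u_n$.

F.\,Tanania carried out the corresponding computations for spin groups, even Clifford groups and unitary groups of split forms \cite{T2,T3,T1}. He also computed the cohomology of $BO(q)$ when the anisotropic part of $q$ has dimension $2$ \cite[Theorem 7.1]{T1}. We know of no computation for a larger anisotropic part. The Gysin triangles used in \cite{SV} exist for every form, but they involve non-Tate motives of affine quadrics, and the degree argument which splits them no longer applies.

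In this paper $q$ and $k$ are arbitrary. Theorem \ref{main} gives a decomposition
$$
M(BO(q))\cong\Gamma_0\oplus\Gamma_1\oplus\Gamma_2\oplus\cdots
$$
into geometric motives. Here $\Gamma_1$ is the shifted motive of the complement of the projective quadric of $q$. The summand $\Gamma_d$ plays the role of its $d$-th divided power, and is an extension of $\binom{n+d-1}{d}$ explicit invertible motives. The space $BO(q)$ carries classes $u_1,\dots,u_{2n}$. On the stratum where the Witt index equals $r$, its cohomology is polynomial in
$$
u_2,u_4,\dots,u_{2r}\qquad\text{and}\qquad u_1,u_3,\dots,u_{2(n-r)-1},
$$
and $\Gamma_d$ accounts for the polynomials of degree $d$. A split form has only one stratum, and we recover the theorem of \cite{SV}. For no other form do $u_1,\dots,u_n$ generate the cohomology (Corollary \ref{onlysplit}).

The cohomology of $\Gamma_1$ is essentially that of the quadric, which is unknown for a general form. For excellent forms we go further. Theorem \ref{exc} and Proposition \ref{rostcoh} give all motivic cohomology groups of $BO(q)$ and the associated graded ring for a monomial filtration. They also show that the ring is generated by the cohomology of $\Gamma_1$. This covers Pfister forms and all forms over $\mathbb R$ or over a non-archimedean local field. For general $q$ our decomposition is additive: we do not prove that it is a grading of the ring (see Question \ref{que}).

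The proof pairs $BO(q)$ with the \'etale classifying spaces of all the groups $O(d)$ by means of the Euler class of a tensor product. In \S\ref{S2} we study motives of these spaces twisted by $q$, and split them using Becker--Gottlieb transfers. Splitting by transfers goes back to A.\,Dold \cite{Do}; for motivic transfers and a splitting of $BGL_n$ see M.\,Levine \cite{Le} and V.\,Kleen \cite{Kl}. We test isomorphisms by killing anisotropic quadrics, a method due to T.\,Bachmann \cite{Ba} and A.\,Vishik \cite{Vi1,Vi2}. The results on $BO(q)$ are proved in \S\ref{S3}.

\section{Quadratic Bundles and Their Motives}\label{S2}

All forms and quadratic bundles are non-degenerate, and all coefficients are $\zz/2$. We fix a diagonalization $q=\la a_1,\dots,a_n\ra$ and put $q_i=\la a_1,\dots,a_i\ra$.

\subsection{Motives over a space}

\begin{para}
Let $\DM(k)$ be the stable $\infty$-category of motives with arbitrary sums, and $T$ its unit. We write $N\{j\}=N(j)[2j]$, we write $N^\vee$ for the dual, and $N/N'$ for the cone of a given map $N'\to N$. Put $H(N)=\bigoplus_{a,b}\Hom(N,T(a)[b])$. A class $z$ of degree $(a)[b]$ lies on the \emph{diagonal} $b-a$, and $N(\deg z)$ means $N(a)[b]$.

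By \cite{V2}, $H:=H(T)=K^M_*(k)/2\,[\tau]$, and the motivic cohomology of a smooth simplicial scheme agrees with the \'etale one on the diagonals $\leq0$. In particular, if $N$ is a sum of Tate motives, then homogeneous classes in $H(N)$ are detected by \'etale cohomology.
\end{para}

\begin{para}\label{spaces}
We use the six operations for $\DM$ over $k$-schemes \cite{CD}. By localization and continuity, if $N\in\DM(k)$ vanishes over all residue fields of a smooth variety $X$, then $N\otimes M(X)=0$.

A \emph{space} is a Nisnevich sheaf of $\infty$-groupoids on smooth $k$-schemes. For a space $X$, let $\DM(X)$ be the limit of the categories $\DM(X')$ over smooth schemes $X'\to X$. The pullback $\DM(k)\to\DM(X)$ has a left adjoint $\cN\mapsto M(X;\cN)$, and $M(X;T)=M(X)$. A smooth representable map $Y\to X$ has a relative motive $M_X(Y)$. The Gysin and blow-up triangles for such maps follow from those for schemes.

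The space of automorphisms of an invertible object of $\DM(X)$ is contractible, since the coefficients are $\zz/2$. So an object which is Nisnevich locally isomorphic to an invertible motive from $\DM(k)$ is isomorphic to it, in a unique way (cf.\ \cite[Proposition 3.1.5]{SV}, \cite[Corollary 3.2]{T1}).
\end{para}

\begin{para}\label{conn}
A motive is \emph{$c$-connective} if it is built by colimits and extensions from motives $M(X)(a)[b]$ with $X$ smooth and $b-a\geq c$. A geometric motive has no non-zero maps to $c$-connective ones when $c$ is large \cite{Mo}. Hence a motive which is $c$-connective for all $c$ is zero. For the same reason, a sum of motives whose connectivity tends to infinity is also their product.
\end{para}

\subsection{Spheres of quadratic bundles}

\begin{para}\label{euler}
Let $\cU$ be a quadratic bundle on $X$, with form $|\cdot|^2$. Let $S(\cU)=\{|v|^2=1\}$, let $Q(\cU)\subset\pp(\cU)$ be the quadric, and let $P(\cU)=\pp(\cU)\setminus Q(\cU)$. Set
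$$
e(\cU)=T/M_X(S(\cU))\in\DM(X).
$$
This is functorial for isometric embeddings, and $e(0)=T$. If $\hh(\cF)=\cF\oplus\cF^*$ is a hyperbolic bundle, then, naturally in $\cU$,
\begin{equation}\label{hyp}
e(\cU\perp\hh(\cF))\cong e(\cU)\{\rk\cF\},
\end{equation}
and the map $e(\cU)\to e(\cU\perp\hh(\cF))$ is multiplication by the top Chern class of $\cF$.

Indeed, the left side of (\ref{hyp}) is the cone of the inclusion of the sphere in the total space. Where the $\cF$-coordinate is non-zero, both are affine bundles over $\cU\times_X(\cF\setminus0)$. Where it is zero, they are $S(\cU)\times_X\cF^*$ and $\cU\times_X\cF^*$. Now apply the Gysin triangles.

Suppose that $\cU$ is Nisnevich locally hyperbolic of rank $2N$. Then $e(\cU)=T\{N\}$ by \ref{spaces}, and the map $T\to e(\cU)$ is an \emph{Euler class} $\eps(\cU)\in H^{2N,N}(X)$.
\end{para}

The next statement is an algebraic substitute for polar coordinates.

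\begin{lem}\label{polar}
Let $\cU,\cU'$ be quadratic bundles on $X$, and let $\ell$ be the tautological quadratic line on $P(\cU)$. The natural map
$$
M(S(\ell\perp\cU'))/M(P(\cU)\times_XS(\cU'))\longrightarrow M(S(\cU\perp\cU'))/M(S(\cU'))
$$
is an isomorphism.
\end{lem}

\begin{proof}
Blow up $S(\cU\perp\cU')$ along $S(\cU')$. The result consists of the triples $(\ell\in\pp(\cU),\,v\in\ell,\,v'\in\cU')$ with $|v|^2+|v'|^2=1$, and the exceptional divisor is $\{v=0\}$. By the blow-up triangle, the right side is the cone of the inclusion of this divisor. The blow-up and the divisor are smooth over $\pp(\cU)$. Over $Q(\cU)$ the equation does not involve $v$, so there the first is a line bundle over the second. By the Gysin triangles, removing the parts over $Q(\cU)$ does not change the cone.
\end{proof}

\begin{para}\label{Fi}
Put $U_i=-q\perp\la a_{i+1},\dots,a_n\ra\cong-q_i\perp(n-i)\hh$. We get a chain of forms, each of codimension one in the next:
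\begin{equation}\label{chain}
0\subset-q_1\subset\dots\subset-q=U_n\subset U_{n-1}\subset\dots\subset U_0=-q\perp q.
\end{equation}
For $1\leq i\leq n$ put
$$
e_i=e(a_iq_i),\qquad F_i=M(P(U_{i-1}))/M(P(U_i)).
$$
Reduced motives of smooth affine quadrics are invertible \cite{Ba}, so $e_i$ is invertible. It is $1$-connective, because $S(a_iq_i)$ has a rational point.
\end{para}

\begin{lem}\label{dual}
We have $F_i\cong e_i^{\vee}\{n\}$ and
$$
M(P(U_0))/M(P(-q))\cong(M(P(q))[1])^\vee\{n\}.
$$
\end{lem}

\begin{proof}
We use Poincar\'e--Lefschetz duality. If $A,B$ are smooth transversal divisors in a smooth projective variety $X$, then
$$
M(X\setminus A)/M(B\setminus A)\cong\bigl(M(X\setminus B)/M(A\setminus B)\bigr)^\vee\{\dim X\}.
$$
Take $X=\pp(U_{i-1})$, $A=Q(U_{i-1})$ and $B=\pp(U_i)$. This gives $F_i\cong e(-a_iU_i)^\vee\{2n-i\}$, and $e(-a_iU_i)=e_i\{n-i\}$ by (\ref{hyp}).

For the second formula, let $V$ be the space of $q$. Then $U_0\cong\hh(V)$, and $-q$ is the graph of a symmetric isomorphism $V\to V^*$. The variety $P(U_0)=\{[v,v^*]:v^*(v)\neq0\}$ is an affine bundle over the complement of the zero section of $\mathcal O_{\pp(V)}(2)$. The subvariety $P(-q)$ maps isomorphically onto the part of the graph of the section $-q$ lying in this complement. The whole graph has the same motive as the line bundle, and it meets the zero section transversally in $Q(q)$. By the Gysin triangles our cone is $(M(\pp(V))/M(Q(q)))\{1\}[-1]$. It remains to apply duality with $B$ empty.
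\end{proof}

\subsection{Killing anisotropic quadrics}

\begin{para}\label{E}
Let $\cX_X$ denote the motive of the \v Cech simplicial scheme of $X$. For a finitely generated extension $K/k$, let $X_K$ be the disjoint union of the quadrics of the anisotropic parts of $(q_1)_K,\dots,(q_n)_K$. Put
$$
E=E_K=T/\cX_{X_K}\in\DM(K).
$$
This is an idempotent algebra, and $E\otimes M(X_K)=0$. We omit the base change to $K$ from the notation and write $E_{b,a}(N)=\Hom(T(a)[b],E\otimes N)$.

The motive $E$ is built from $T$ and the $M(X_K^j)[j]$ with $j\geq1$. So the commutative ring $E_{**}=E_{**}(T)$ vanishes unless $b\geq a$ and $b\geq2a$. Springer's theorem gives $E_{0,0}=\zz/2$. Thus $E_{**}$ is connected for the grading by $2b-3a$. Finitely generated projective bigraded $E_{**}$-modules are therefore free, and the degrees of a basis are determined by the module. All symmetric powers below are taken over $E_{**}$.

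Call $N$ \emph{cellular} if $E\otimes N$ lies in the localizing subcategory generated by the twists of $E$. A map of cellular motives which is bijective on $E_{**}$ becomes an isomorphism after tensoring with $E$.
\end{para}

The following is a variant of the conservativity theorem of \cite{Ba}, for motives that need not be geometric.

\begin{lem}\label{cons}
Let $N\in\DM(k)$. If $E_K\otimes N=0$ for all $K$, then $N=0$.
\end{lem}

\begin{proof}
We show that $N_K=0$ by descending induction on the sum of the Witt indices of the $(q_i)_K$. This sum is larger over every residue field of $X_K$. So $N_K\otimes M(X_K)=0$ by \ref{spaces}, and hence $N_K=E_K\otimes N=0$.
\end{proof}

\subsection{Twisted motives of \'etale classifying spaces}

\begin{para}\label{Bd}
Let $\cB_d=B_{et}O(d)$ be the stack of quadratic bundles of rank $d$, let $W$ be the universal bundle, and put $B_d=M(\cB_d)$. Orthogonal sum gives a commutative product $B_i\otimes B_j\to B_{i+j}$. The \'etale cohomology of $\cB_d$ is $H_{et}(k)[w_1,\dots,w_d]$, the ring of symmetric polynomials in $H_{et}(\cB_1^d)$ \cite{Ja}.

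Let $x\in H^{1,1}(\cB_1)$ be the standard class which vanishes on $\la1\ra$, and let $y=c_1(W)$. By \cite[\S6]{V1}, the classes $\xi_{2j}=y^j$ and $\xi_{2j+1}=xy^j$ identify $B_1$ with $\bigoplus_{i\geq0}T(\deg\xi_i)$. Let $b_i$ be the inclusion of the $i$-th summand. Cap product with $y$ takes $b_i$ to $b_{i-2}$, where $b_i=0$ for $i<0$.

For a form $U$ over $k$ set
$$
A_d(U)=M(\cB_d;e(U\otimes W))=B_d/M(S(U\otimes W)).
$$
Thus $A_0(U)=T$, $A_d(0)=B_d$ and $A_1(U)=B_1/M(P(U))$. The embedding of one summand in an orthogonal sum gives products $A_i(U)\otimes B_j\to A_{i+j}(U)$, natural in $U$.
\end{para}

\begin{prop}\label{key}
Let $U=U'\perp\la a\ra$ and $F=M(P(U))/M(P(U'))$. For $d\geq1$ there is an exact triangle
$$
F\otimes A_{d-1}(U')\to A_d(U')\to A_d(U)
$$
such that the following square, whose upper arrow is the product, commutes:
$$
\begin{CD}
M(P(U))\otimes B_{d-1} @>>> B_d\\
@VVV @VVV\\
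F\otimes A_{d-1}(U') @>>> A_d(U').
\end{CD}
$$
\end{prop}

\begin{proof}
We omit tensor signs between forms. The fibre of $A_d(U')\to A_d(U)$ is $M(S(UW))/M(S(U'W))$. Apply Lemma \ref{polar} to $UW=aW\perp U'W$. We have $P(aW)=\cB_1\times\cB_{d-1}$, and there $W=L\perp W'$. So the fibre is
$$
M(S(UL\perp U'W'))/M(S(U'L\perp U'W')),
$$
with both spheres taken over $\cB_1\times\cB_{d-1}$.

Divide both terms by $M(S(U'W'))$ and apply Lemma \ref{polar} again, with $\cU=UL$ and with $\cU=U'L$. We have $P(UL)=P(U)\times\cB_1\times\cB_{d-1}$, and we may use the tautological line $\ell\subset UL$ in place of $L$ as the coordinate on $\cB_1$. The two terms become $M(P(U))\otimes C$ and $M(P(U'))\otimes C$, where
$$
C=M(S(\ell\perp U'W'))/M(\cB_1\times D)
$$
and $D$ is the sphere $S(U'W')$ over $\cB_{d-1}$. So the fibre is $F\otimes C$.

Let $X$ be the total space of $U'W'$ over $\cB_{d-1}$, and let $f=1-|\cdot|^2$ be the equation of $D\subset X$. The stack $S(\ell\perp U'W')$ classifies a point of $X$, a quadratic line $\ell$ and a vector $s\in\ell$ with $|s|^2=f$. We claim that the projection $C\to M(X)/M(D)=A_{d-1}(U')$ is an isomorphism. We may pull back to a smooth scheme over $\cB_{d-1}$. The map of stacks is an isomorphism away from $D$. So the claim is local along $D$, and is unchanged on passing to a Nisnevich neighbourhood of $D$. This reduces it to $X=D\times\mathbb A^1$ with $f$ the coordinate. There both sides vanish by homotopy invariance.

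Finally, all these identifications are induced by maps of stacks. Restricting them to the locus $P(U)\times\cB_{d-1}$, where the $U'W'$-coordinate is zero, gives the square.
\end{proof}

As a first consequence we obtain the description of $B_d$ in the form we need. The motivic cohomology of $\cB_d$ was computed by N.\,Yagita \cite{Y2}; see also the equivariant analogue of D.\,Dugger \cite{Du}.

\begin{cor}\label{Btate}
The monomials of degree $d$ in $b_0,b_1,\dots$ identify $B_d$ with a sum of Tate motives.
\end{cor}

\begin{proof}
Let $s_N=\la1,-1,1,\dots\ra$ have dimension $N$. By (\ref{hyp}), $A_1(s_{2j})=B_1\{j\}$ and $A_1(s_{2j+1})=(B_1/T)\{j\}$, and the maps from $B_1$ are given by $y^j$. So $M(P(s_N))$ is the summand of $B_1$ spanned by $b_0,\dots,b_{N-1}$.

The monomials of degree $d$ in the $b_i$ with $i\geq N$ define a map from a sum of Tate motives to $A_d(s_N)$. Let $C_{d,N}$ be its cone. Clearly $C_{0,N}=0$. If $C_{d-1,N}=0$ for all $N$, then Proposition \ref{key} gives $C_{d,N}\cong C_{d,N+1}$. But $C_{d,2j}$ is $jd$-connective by (\ref{hyp}). Hence $C_{d,N}=0$ for all $N$.
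\end{proof}

\begin{prop}\label{sym}
Let $U$ be a member of the chain (\ref{chain}), of dimension $N$ and of Witt index $r$ over $K$.
\begin{itemize}
\item[$(1)$] The module $E_{**}A_1(U)$ is free on the $b_{2j}$ with $j\geq N-r$ and the $b_{2j+1}$ with $j\geq r$.
\item[$(2)$] Let $U'$ be the preceding member and $F=M(P(U))/M(P(U'))$. Then $E\otimes F$ is a twist of $E$, and $E_{**}F$ is the kernel of the surjection $E_{**}A_1(U')\to E_{**}A_1(U)$.
\item[$(3)$] The motive $A_d(U)$ is cellular. The map $E_{**}B_d\to E_{**}A_d(U)$ is identified with the surjection $\Sym^dE_{**}B_1\to\Sym^dE_{**}A_1(U)$.
\end{itemize}
\end{prop}

\begin{proof}
Write $U_K=U_{an}\perp r\hh$. The map $M(P(U_{an}))\to M(\pp(U_{an}))$ is an isomorphism after tensoring with $E$, and $y$ restricts to the hyperplane class. So $E_{**}A_1(U_{an})$ is free on all the $b_i$ except the $b_{2j}$ with $j<N-2r$. Now (\ref{hyp}) gives (1).

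It follows that $E\otimes M(P(U))$ is a direct summand of $E\otimes B_1$ and a sum of $N$ twists of $E$. The same holds for $U'$, with $N-1$ twists. Thus $F$ is cellular. The module $E_{**}F$ is the kernel in (2), so it is projective. It is also the quotient of $E_{**}P(U)$ by the submodule $E_{**}P(U')$. Hence it is free on one element $f$, which is part of a basis of $E_{**}A_1(U')$. This proves (2).

For $U=0$, part (3) is Corollary \ref{Btate}. Suppose that it holds for $U'$. In the square of Proposition \ref{key} the left arrow is surjective on $E_{**}$. So the lower arrow is multiplication by $f$ in $\Sym E_{**}A_1(U')$. This is injective, with cokernel $\Sym E_{**}A_1(U)$.
\end{proof}

\subsection{Splitting by transfers}

\begin{lem}\label{transfer}
For $0\leq j\leq d$ there are maps
$$
\tr_j:M(\cB_d;\cN)\to M(\cB_{d-j}\times\cB_j;\cN),
$$
natural in $\cN\in\DM(\cB_d)$ and equal to the identity for $j=0,d$, such that for $\cN=T$
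$$
\tr_j(b_{i_1}\cdots b_{i_d})=\sum_{S\subset\{1,\dots,d\},\ |S|=j}\ \prod_{\nu\notin S}b_{i_\nu}\otimes\prod_{\nu\in S}b_{i_\nu}.
$$
\end{lem}

\begin{proof}
The map $p:\cB_{d-j}\times\cB_j\to\cB_d$ is the bundle of non-degenerate $j$-planes in $W$. Stratify the Grassmannian of all $j$-planes by the rank $i$ of the radical. The $i$-th stratum is the bundle of non-degenerate $(j-i)$-planes in $I^\perp/I$, where $I$ runs over the smooth projective bundle of totally isotropic $i$-planes. By Gysin triangles and induction on $j$, the relative motive $N$ of $p$ is a finite extension of twists of motives of smooth projective bundles. So $N$ is dualizable, and we have the Becker--Gottlieb transfer
$$
T\to N^\vee\otimes N\xrightarrow{1\otimes\Delta}N^\vee\otimes N\otimes N\to N.
$$
Tensoring with $\cN$ and applying $M(\cB_d;-)$ defines $\tr_j$.

The formula is an equality of two maps $B_1^{\otimes d}\to B_{d-j}\otimes B_j$. By Corollary \ref{Btate} and \ref{conn}, the source is a sum of Tate motives and the target is a product of them. So we may check it in \'etale cohomology.

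The ring $H_{et}(\cB_{d-j}\times\cB_j)$ is free of finite rank over $H_{et}(\cB_d)$. A basis defines a map from a sum of shifted constant sheaves to $Rp_*\zz/2$. Over a separable closure of $k$, its cone has no global cohomology. A lowest non-zero cohomology sheaf of the cone would be a representation of $\pi_0O(d)=\zz/2$ in characteristic $2$ without invariants, which is impossible. So the cone is zero. Consequently the transfer of a class is the matrix trace of multiplication by it. For rings of symmetric polynomials this trace is the sum over the cosets of $\Sigma_{d-j}\times\Sigma_j$ in $\Sigma_d$, as required.
\end{proof}

\begin{para}\label{Pi}
Let $\iota:B_j\{nj\}\to B_j$ be the map which raises every index in a monomial by $2n$. Let $U$ be a member of (\ref{chain}), and let $W',W''$ be the universal bundles on $\cB_{d-j}\times\cB_j$. The embedding of $U\otimes W''$ in the hyperbolic bundle $U_0\otimes W''$ gives, by (\ref{hyp}), a map
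$$
e(U\otimes(W'\perp W''))\to e(U\otimes W')\{nj\}.
$$
Composing it with $\tr_j$, we get the first arrow of
$$
A_d(U)\to A_{d-j}(U)\otimes B_j\{nj\}\xrightarrow{1\otimes\iota}A_{d-j}(U)\otimes B_j\to A_d(U).
$$
Let $\Pi$ be the sum of these compositions over $0\leq j\leq d$. It commutes with the maps induced by the inclusions in (\ref{chain}).

For $U=0$ the first arrow is $\tr_j$ followed by cap product with $c_j(W'')^n$, which lowers every index in the second factor by $2n$. So $\Pi$ multiplies a monomial by $2^s$, where $s$ is the number of its indices that are $\geq2n$. That is, $\Pi$ fixes the monomials in $b_0,\dots,b_{2n-1}$ and kills all the others.

Let $Y_d(U)$ be the colimit of $A_d(U)\xrightarrow{\Pi}A_d(U)\xrightarrow{\Pi}\cdots$, and define $Y'_d(U)$ in the same way from $1+\Pi$. Let $D_i\subset E_{**}A_1(U_i)$ be the submodule generated by $b_0,\dots,b_{2n-1}$. By Proposition \ref{sym}(1), it is the kernel of the map to $E_{**}A_1(U_0)$, and the $b_l$ with $l\geq2n$ form a basis of a complement.
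\end{para}

\begin{prop}\label{Y}
Let $0\leq i\leq n$.
\begin{itemize}
\item[$(1)$] The map $A_d(U_i)\to Y_d(U_i)\oplus Y'_d(U_i)$ is an isomorphism. For every $K$, the first summand has $E$-homology $\Sym^dD_i\subset\Sym^dE_{**}A_1(U_i)$.
\item[$(2)$] The motive $Y_d(U_i)$ has a finite filtration whose graded pieces are the monomials of degree $d$ in $F_1,\dots,F_i$, each taken once.
\end{itemize}
\end{prop}

\begin{proof}
By Proposition \ref{sym}(3) and naturality, $\Pi$ acts on $E_{**}A_d(U_i)$ as the $d$-th symmetric power of the projection onto $D_i$. In particular it is idempotent there. So the map in (1) is a map of cellular motives which is bijective on $E_{**}$, for every $K$. Lemma \ref{cons} proves (1).

For (2), we have $Y_0(U_i)=T$, and $Y_d(U_0)=0$ for $d>0$ because $D_0=0$. Let $d,i>0$, and let $G$ be the fibre of the map of colimits $Y_d(U_i)\to Y_d(U_{i-1})$. Proposition \ref{key} gives maps
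$$
F_i\otimes Y_{d-1}(U_i)\to F_i\otimes A_{d-1}(U_i)\to G.
$$
A generator $f$ of $E_{**}F_i$ is part of a basis of $D_i$, and $D_i/(f)=D_{i-1}$. On $E_{**}$ the composition is the isomorphism of $f\cdot\Sym^{d-1}D_i$ with the kernel of $\Sym^dD_i\to\Sym^dD_{i-1}$. By Lemma \ref{cons} we get an exact triangle
$$
F_i\otimes Y_{d-1}(U_i)\to Y_d(U_i)\to Y_d(U_{i-1}).
$$
Induction on $d+i$ finishes the proof.
\end{proof}

\section{Subtle Classes of an Arbitrary Form}\label{S3}

\subsection{The motive of $BO(q)$}

The space $BO(q)$ classifies the quadratic bundles that are Nisnevich locally isometric to $q$. Let $\cV$ be the universal one. The bundle $(\cV\perp-q)\otimes W$ on $\cB_d\times BO(q)$ is locally hyperbolic. Taking $d=1$, we define classes $u_j\in H(BO(q))$ of degree $([j/2])[j]$ by
$$
\eps((\cV\perp-q)\otimes W)=\sum_{i=0}^{2n}\xi_i\,u_{2n-i}.
$$
The coefficients of the $\xi_i$ with $i>2n$ have negative weight, and so vanish. By (\ref{hyp}), the class $u_j$ restricts to the class $u_j$ of $BO(q_{n-1})$ for $j\leq 2n-2$.

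Let $\cX_r$ be the \v Cech motive of the variety of totally isotropic $r$-planes of $q$. Thus $\cX_0=T$, and $\cX_r=0$ for $r>n/2$. For $0\leq r\leq n/2$ put
$$
Z_r=\cX_r/\cX_{r+1},\qquad J_r=\{2,4,\dots,2r\}\cup\{1,3,\dots,2(n-r)-1\}.
$$
The motives $Z_r$ are the graded pieces of a finite filtration of $T$. We call $Z_r$ the \emph{stratum of Witt index $r$}.

\begin{thm}\label{main}
For every non-degenerate form $q$ of dimension $n$ over a field of characteristic not $2$ there is a decomposition
$$
M(BO(q))\cong\bigoplus_{d\geq0}\Gamma_d,
$$
independent of the diagonalization, with the following properties.
\begin{itemize}
\item[$(1)$] $\Gamma_0=T$ and $\Gamma_1=M(P(q))[1]$. Every $\Gamma_d$ is geometric. It has a finite filtration whose graded pieces are the monomials of degree $d$ in the invertible motives $e_1,\dots,e_n$, each taken once.
\item[$(2)$] $A_d(-q)\cong\bigoplus_{j=0}^d\Gamma_j^\vee\otimes M(B_{et}O(d-j))\{nd\}$.
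\item[$(3)$] The monomials of degree $d$ in $u_1,\dots,u_{2n}$ belong to $H(\Gamma_d)$. Those in the $u_j$ with $j\in J_r$ define an isomorphism $Z_r\otimes\Gamma_d\cong\bigoplus_IZ_r(\deg u^I)$. In particular,
$$
H(Z_r\otimes M(BO(q)))=H(Z_r)[u_2,u_4,\dots,u_{2r};\ u_1,u_3,\dots,u_{2(n-r)-1}].
$$
\end{itemize}
\end{thm}

If $q$ is split and $r=[n/2]$, then $Z_r=T$ and (3) reads $H(BO(q))=H[u_1,\dots,u_n]$. The proof of the theorem is given in \ref{proofmain}, after some preparation.

\begin{para}\label{etale}
On $\cB_{2N}$ the \'etale realization of $e(W)$ is $\zz/2[2N]$. The resulting Euler class generates the kernel of the restriction to $S(W)=\cB_{2N-1}$, so it equals $w_{2N}$. Hence $\eps(\cU)$ always realizes to the top Stiefel--Whitney class of $\cU$.

Suppose that $-1$ and all the $a_i$ are squares. Then $\xi_i$ realizes to $x^i$, and $\eps((\cV\perp-q)\otimes W)$ realizes to $x^n\sum_jw_j(\cV)x^{n-j}$. So $u_j$ realizes to $w_j$. In particular $u_n\neq0$, and $u_1,\dots,u_n$ are the classes of \cite{SV}.
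\end{para}

\begin{para}
The embedding $-q\otimes W\subset(\cV\perp-q)\otimes W$ gives a map $e(-q\otimes W)\to T\{nd\}$ over $\cB_d\times BO(q)$. This is the same as a pairing
$$
A_d(-q)\otimes M(BO(q))\to T\{nd\}.
$$
It assigns to a homology class $z$ of $A_d(-q)$ a cohomology class $\phi(z)$ of $BO(q)$, and similarly with coefficients in $E$. By definition, $\phi(b_i)=u_{2n-i}$.

Let $r$ be the Witt index of $q_K$. By Proposition \ref{sym}(1), the $b_{2n-j}$ with $j\in J_r$ form a basis of $D_n$. Hence, for any homogeneous basis $z_1,\dots,z_n$ of $D_n$, the classes $\phi(z_i)$ lie on positive diagonals. By \ref{conn}, their monomials define a map
$$
\theta:E\otimes M(BO(q))\to\bigoplus_IE(\deg\phi(z)^I).
$$
\end{para}

\begin{prop}\label{Epoly}
The map $\theta$ is an isomorphism.
\end{prop}

\begin{proof}
A change of basis composes $\theta$ with an isomorphism, so one basis suffices. We use induction on $n$, the case $n=0$ being trivial. Put $q'=q_{n-1}$.

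By Witt's theorem over local rings, $BO(q')$ is the sphere $S(a_n\cV)$ over $BO(q)$. By \ref{spaces}, $e(a_n\cV)$ is the constant motive $e_n$. As in \cite{SV,T1}, we get an exact triangle
\begin{equation}\label{gysin}
M(BO(q'))\to M(BO(q))\to M(BO(q))\otimes e_n,
\end{equation}
whose second arrow is cap product with a class $\eta:M(BO(q))\to e_n$. Since $e_n$ is invertible and $H^{0,0}(BO(q))=\zz/2$, a map $M(BO(q))\to e_n$ which vanishes on $M(BO(q'))$ is either $0$ or $\eta$.

Restrict our pairing along $F_n\to A_1(-q)$. By Lemma \ref{dual}, this gives a map $\eta':M(BO(q))\to e_n$. On $BO(q')$ we have $U_{n-1}\subset\cV\perp-q$. So there the pairing factors through $A_1(U_{n-1})=A_1(-q)/F_n$, and $\eta'$ vanishes. Over a field in which $-1$ and all the $a_i$ are squares, $F_n$ is the Tate summand $b_n$, and $\eta'=u_n\neq0$ by \ref{etale}. Therefore $\eta'=\eta$. After tensoring with $E$, the second arrow of (\ref{gysin}) is thus cap product with $\phi(f)$, where $f$ generates $E_{**}F_n$.

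Let $J'$ be the index set attached to $q'$ and its Witt index over $K$. Apply Proposition \ref{sym}(1) to $U_{n-1}\cong-q'\perp\hh$. It shows that the $b_{2n-j}$ with $j\in J'$ form a basis of $D_{n-1}$. Together with $f$ they form a basis of $D_n$. For this basis, $\theta$ maps the triangle (\ref{gysin}), tensored with $E$, to the split triangle which separates the monomials prime to $\phi(f)$ from those divisible by it. On the first terms this is an isomorphism by induction. So the cone $C$ of $\theta$ satisfies $C\cong C(\deg\phi(f))$. As $C$ is $0$-connective and $\phi(f)$ lies on a positive diagonal, $C=0$ by \ref{conn}.
\end{proof}

\begin{cor}\label{mult}
We have $\phi(b_{i_1}\cdots b_{i_d})=u_{2n-i_1}\cdots u_{2n-i_d}$.
\end{cor}

\begin{proof}
On $B_d$ the pairing is the class $\eps((\cV\perp-q)\otimes W)$. So it suffices to show that $\eps(\cU\perp\cU')=\eps(\cU)\eps(\cU')$ for locally hyperbolic bundles. The universal base for this identity is $BO(N\hh)\times BO(N'\hh)$. For the diagonalization $\la1,-1,1,\dots\ra$ we have $E=T$, so the motive of this base is a sum of Tate motives by Proposition \ref{Epoly}. The identity can therefore be checked in \'etale cohomology, where it is the Whitney formula.
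\end{proof}

\begin{para}\label{proofmain}
\textbf{Proof of Theorem \ref{main}.}
Put $Y_d=Y_d(-q)$ and
$$
\Gamma_d=Y_d^\vee\{nd\}.
$$
By Proposition \ref{Y}(2) and Lemma \ref{dual}, $Y_d$ is geometric and $\Gamma_d$ has the filtration stated in (1). For $d=1$, the map $1+\Pi$ is the composition of $A_1(-q)\to A_1(U_0)=B_1\{n\}$ with its section given by $\iota$. So $Y_1=M(P(U_0))/M(P(-q))$, and Lemma \ref{dual} identifies $\Gamma_1$.

Restricting the pairing to the summand $Y_d$ of $A_d(-q)$, we get a map $M(BO(q))\to\Gamma_d$. The filtration shows that $\Gamma_d$ is $d$-connective. By \ref{conn} these maps combine to a map
$$
\Theta:M(BO(q))\to\bigoplus_d\Gamma_d.
$$
Neither $\Pi$ nor the pairing uses the diagonalization of $q$.

A monomial of degree $d$ in $b_0,\dots,b_{2n-1}$ is fixed by $\Pi$ already over $k$. So it vanishes in $Y'_d(-q)$ and lies in the summand $Y_d$. Dually, it is a class in $H(\Gamma_d)$. By Corollary \ref{mult}, its pullback along $\Theta$ is the corresponding monomial in $u_1,\dots,u_{2n}$.

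Fix $K$, and let $r$ be the Witt index of $q_K$. By Proposition \ref{Y}(1), the monomials of degree $d$ in the $b_{2n-j}$, $j\in J_r$, identify $E\otimes Y_d$ with a sum of twists of $E$. As $Y_d$ is dualizable, they also give an isomorphism
\begin{equation}\label{EG}
E\otimes\Gamma_d\cong\bigoplus_{|I|=d}E(\deg u^I).
\end{equation}
The composition of $E\otimes\Theta$ with these isomorphisms is the map $\theta$. By Proposition \ref{Epoly} and Lemma \ref{cons}, $\Theta$ is an isomorphism.

For (2), the products and $\iota$ define a map
$$
\bigoplus_jY_j\otimes B_{d-j}\{n(d-j)\}\to A_d(-q).
$$
It is bijective on $E_{**}$, since $E_{**}A_1(-q)$ is the direct sum of $D_n$ and the free module on the $b_l$ with $l\geq2n$. Again Lemma \ref{cons} applies.

For (3), note that $E_K\otimes\cX_j$ is $E_K$ if the Witt index of $q_K$ is at least $j$. Otherwise it is zero, because the anisotropic part of $q_K$ becomes isotropic at every point of the variety of isotropic $j$-planes. So $E_K\otimes Z_r$ is $E_K$ if the Witt index is $r$, and is zero otherwise. The isomorphism in (3) now follows from (\ref{EG}) and Lemma \ref{cons}. Finally, $H(Z_r)$ vanishes in negative cohomological degrees, so only finitely many monomials contribute to each degree of the cohomology. \hfill$\square$
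\end{para}

\begin{rem}\label{flex}
Let $z_1,\dots,z_n\in H(\Gamma_1)$ be classes on positive diagonals which define an isomorphism $Z_r\otimes\Gamma_1\cong\bigoplus_iZ_r(\deg z_i)$. They give a basis of $D_n$ whenever $q_K$ has Witt index $r$. By Proposition \ref{Epoly} and the last step of the proof,
$$
H(Z_r\otimes M(BO(q)))=H(Z_r)[z_1,\dots,z_n].
$$
\end{rem}

\begin{cor}\label{onlysplit}
The $H$-algebra $H(BO(q))$ is generated by classes of cohomological degree $\leq n$ if and only if $q$ is split.
\end{cor}

\begin{proof}
The split case was noted above. Conversely, let $r$ be the Witt index of $q$, and take $K=k$. Proposition \ref{Epoly} and the augmentation $E_{**}\to\zz/2$ give a surjective ring homomorphism $H(BO(q))\to\zz/2[u_j:j\in J_r]$, which takes $H$ to $\zz/2$. So a generator of cohomological degree $2(n-r)-1$ is needed. This degree is $\leq n$ only if $n-2r\leq1$.
\end{proof}

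\subsection{Motivic cohomology for excellent forms}

A form $q$ is \emph{excellent} if the anisotropic part of $q_K$ is defined over $k$ for every $K/k$ \cite{Kn}. Pfister forms, their pure parts, forms of dimension $\leq3$, and all forms over $\mathbb R$ or over a non-archimedean local field are excellent.

\begin{para}\label{rost}
Let $\alpha\in K^M_p(k)/2$ be a non-zero pure symbol, and put $\delta=2^{p-1}-1$. The Rost motive $R_\alpha$ \cite{Ro} is a summand of the motive of a $\delta$-dimensional quadric which is isotropic exactly where $\alpha$ vanishes. Over such fields it becomes $T\oplus T\{\delta\}$. Let $\cX_\alpha$ be the \v Cech motive of this quadric.

The \emph{reduced Rost motive} $\tR_\alpha=R_\alpha/T\{\delta\}$ is the cone of the fundamental class (cf.\ \cite{Vi1}). It carries two cohomology classes,
$$
1:\tR_\alpha\to T\qquad\text{and}\qquad\mu_\alpha:\tR_\alpha\to T\{\delta\}[1].
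$$
The first is an isomorphism over every field where $\alpha$ vanishes. The fibre of the second is $R_\alpha$.

Let $q$ be excellent of Witt index $r_0$, and put $m=[n/2]$. For $r_0<s\leq m$ there is a non-zero pure symbol $\alpha_s$ which vanishes over $K$ exactly when $q_K$ has Witt index $\geq s$. By a theorem of M.\,Rost (\cite{Ro}, \cite[\S7]{KM}),
$$
M(Q(q))\cong\bigoplus_{s=1}^mR_s\{s-1\},
$$
where $R_s=R_{\alpha_s}$ for $s>r_0$, and $R_s=T\oplus T\{n-2s\}$ for $s\leq r_0$. We put $\tR_s=\tR_{\alpha_s}$ in the first case and $\tR_s=T$ in the second.
\end{para}

\begin{thm}\label{exc}
Let $q$ be an excellent form of dimension $n$. The $H$-algebra $H(BO(q))$ is generated by $H(\Gamma_1)=H^{*-1,*}(P(q))$. It has an exhaustive multiplicative filtration by $H$-submodules, indexed by monomials, such that
$$
\gr H(BO(q))\cong\bigoplus_{i_1,\dots,i_n\geq0}H\bigl(\tR_1^{\otimes i_2}\otimes\tR_2^{\otimes i_4}\otimes\dots\otimes\tR_m^{\otimes i_{2m}}\bigr)\,v_1^{i_1}\cdots v_n^{i_n}
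$$
as $H$-algebras. Here $\deg v_j=([j/2])[j]$, and the coefficients are multiplied by the external product.
\end{thm}

The proof is given in \ref{proofexc}. We first compute the coefficients. Let $N_\alpha$ be the part of $H(\cX_\alpha)$ on the diagonals $1,\dots,2^{p-1}$. This group is described in \cite[Theorem 5.8]{Y1} and \cite[Theorem 3.2.25]{SV}. Each of its diagonals is a copy of $\alpha\cdot K^M_*(k)/2$. The generators are the classes $Q_J\gamma$, where $\tau\gamma=\alpha$ and $Q_J$ runs over the products of distinct Milnor operations $Q_0,\dots,Q_{p-2}$. For powers of a single symbol of degree one, the next statement is in \cite[\S5]{T1}.

\begin{prop}\label{rostcoh}
\begin{itemize}
\item[$(1)$] Let $N\to T$ be a map which is an isomorphism over every field where $\alpha$ vanishes. Then $H(\tR_\alpha)$ injects into $H(\tR_\alpha\otimes N)$, and multiplication by $\mu_\alpha$ identifies $H(N)/H$ with the cokernel.
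\item[$(2)$] Let $\beta_1,\dots,\beta_l$ be non-zero pure symbols such that $\beta_{i+1}$ vanishes wherever $\beta_i$ does. Then, as a $K^M_*(k)/2$-module,
$$
H(\tR_{\beta_1}\otimes\dots\otimes\tR_{\beta_l})=H\oplus N_{\beta_1}\oplus\mu_{\beta_1}N_{\beta_2}\oplus\dots\oplus\mu_{\beta_1}\cdots\mu_{\beta_{l-1}}N_{\beta_l}.
$$
\end{itemize}
\end{prop}

\begin{proof}
Put $C=T/N$. The map $N\to T$ is an \'etale isomorphism. So $H$ injects into $H(N)$, and the boundary map identifies $H(N)/H$ with $H(C)$. By \ref{spaces}, $R_\alpha\otimes C=0$, so $\mu_\alpha$ identifies $H(C)$ with $H(\tR_\alpha\otimes C)$. Hence the boundary map $H(\tR_\alpha\otimes N)\to H(\tR_\alpha\otimes C)$ is surjective already on $\mu_\alpha H(N)$. This gives (1).

Take $N=\cX_\alpha$, so that $\tR_\alpha\otimes N=\cX_\alpha$. The group $H(\cX_\alpha)/H$ lies on positive diagonals, so the cokernel in (1) lies on diagonals $>\delta+1$. The group $H(\tR_\alpha)$ lies on diagonals $\leq\delta+1$, by dimension. Thus $H(\tR_\alpha)=H\oplus N_\alpha$. Now (2) follows from (1) by induction on $l$.
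\end{proof}

For split $q$, Theorem \ref{exc} is contained in Theorem \ref{main}. So assume that $r_0<m$. Over $\bar k$ we have $R_s\{s\}=T\{s\}\oplus T\{t(s)\}$ for some $t(s)\geq s$. Comparing with the motive of a split quadric, we see that $t$ is a bijection from $\{1,\dots,m\}$ to the set of integers in $[n/2,n-1]$.

\begin{lem}\label{tower}
There is a tower $\Gamma_1=\Gamma^{(n-1)}\to\dots\to\Gamma^{(0)}\to\Gamma^{(-1)}=0$ in which the fibre of $\Gamma^{(t)}\to\Gamma^{(t-1)}$ is
$$
\Lambda_t=T\{t\}[1]\ \text{ for }t<n/2,\qquad\Lambda_t=\tR_s\{s\}\ \text{ for }t=t(s).
$$
The restrictions $H(\Gamma^{(t)})\to H(\Lambda_t)$ are surjective.
\end{lem}

\begin{proof}
The motive $\Gamma_1$ is the cone of the Gysin map
$$
g:\bigoplus_{j=0}^{n-1}T\{j\}=M(\pp^{n-1})\to M(Q(q))\{1\}=\bigoplus_sR_s\{s\}.
$$
On $T\{j\}$ it is the class of a plane section of dimension $j-1$. The component $g_{sj}:T\{j\}\to R_s\{s\}$ is zero for $j>t(s)$, by dimension.

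For $j=t(s)$ we claim that $g_{sj}$ is the fundamental class, which is the only non-zero map. The plane section is non-zero modulo $2$ over $\bar k$, since $j\geq n/2$. The only other Rost summand that can contain $T\{j\}$ over $\bar k$ is $R_m\{m\}$, when $j=m$ and $s\neq m$. The component there is a zero-cycle on an anisotropic quadric of positive dimension, so it vanishes over $\bar k$. This proves the claim.

Let $\Gamma^{(t)}$ be the cone of the block of $g$ with $j\leq t$ and $t(s)\leq t$. Since $g$ is triangular, these motives form a tower with the stated fibres. For $t<n/2$ the triangle splits. For $t=t(s)$ its connecting map is the composition
$$
\Gamma^{(t-1)}[-1]\to\bigoplus_{j<t}T\{j\}\xrightarrow{(c_j)}\tR_s\{s\},
$$
where $c_j$ is induced by $g_{sj}$.

The composition of $c_j$ with $1:\tR_s\{s\}\to T\{s\}$ is zero. This is clear for $j\neq s$. For $j=s>r_0$ it is the degree of a zero-cycle on an anisotropic quadric. For $j=s\leq r_0$ the plane section is divisible by $2$ over $\bar k$. As $1$ is an \'etale isomorphism, the \'etale realization of $c_j$ is zero. For $z\in H(\Lambda_t)$ the class $z\circ c_j$ lies in $H$, so it is zero too. Hence $z$ lifts to $\Gamma^{(t)}$.
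\end{proof}

\begin{para}\label{proofexc}
\textbf{Proof of Theorem \ref{exc}.}
Regard a sequence $I=(t_1\geq\dots\geq t_d)$ with entries in $[0,n-1]$ as a monomial. An entry $t<n/2$ stands for $v_{2t+1}$, and $t(s)$ stands for $v_{2s}$. Order the monomials by length and then lexicographically. This order is multiplicative, and every monomial has finitely many predecessors. Put $\Gamma^I=\bigotimes_\nu\Gamma^{(t_\nu)}$ and $\Lambda^I=\bigotimes_\nu\Lambda_{t_\nu}$. The diagonal of $BO(q)$ and Lemma \ref{tower} give maps
$$
M(BO(q))\to\Gamma^I\leftarrow\Lambda^I.
$$
For a motive $G$ put
$$
\cH(G)=H(G\otimes M(BO(q))),\qquad L_I(G)=H(G\otimes\Lambda^I).
$$
Let $\Fil_I\cH(G)$ be the sum of the images of $H(G\otimes\Gamma^{I'})$ over $I'\leq I$.

Let $G$ be one of the $\cX_r$ or $Z_r$. We claim that $L_I(G)$ is spanned by products of classes from $H(G)$ and the $H(\Lambda_{t_\nu})$. For $s\leq\max(r,r_0)$ the class $1$ identifies $G\otimes\tR_s$ with $G$. For larger $s$ we have $Z_r\otimes R_s=0$, so $\mu_{\alpha_s}$ identifies $Z_r\otimes\tR_s$ with a twist of $Z_r$. This settles $G=Z_r$. For $G=\cX_r$, remove the remaining factors $\tR_s$ one at a time, starting with the largest $s$, by Proposition \ref{rostcoh}(1).

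By the claim and Lemma \ref{tower}, every restriction $H(G\otimes\Gamma^I)\to L_I(G)$ is surjective. The cone $\Gamma^I/\Lambda^I$ is an iterated extension of motives $\Lambda^{I'}$, with $I'$ obtained from $I$ by lowering entries. By this surjectivity, $H(G\otimes(\Gamma^I/\Lambda^I))$ is spanned by classes coming from the corresponding $G\otimes\Gamma^{I'}$. So lifting a class from $\Lambda^I$ to $\Gamma^I$ defines a surjection
$$
\sigma_I:L_I(G)\to\gr_I\cH(G).
$$
It is natural in $G$ and compatible with products. Say that $G$ is \emph{good} if the filtration of $\cH(G)$ is exhaustive and all the $\sigma_I$ are bijective. It suffices to show that $\cX_0=T$ is good, since generation by $H(\Gamma_1)$ then follows from the claim.

The strata $Z_r$ are good. Indeed, choose $z_t\in H(\Gamma^{(t)})$ lifting the class which identifies $Z_r\otimes\Lambda_t$ with a twist of $Z_r$. By Remark \ref{flex}, $\cH(Z_r)=H(Z_r)[z_0,\dots,z_{n-1}]$, and $\Fil_I$ is spanned by the monomials $\leq I$.

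We have $\cX_{m+1}=0$. Suppose that $\cX_{r+1}$ is good. The triangle $\cX_{r+1}\to\cX_r\to Z_r$ gives long exact sequences
$$
\cH''\to\cH\to\cH'\xrightarrow{\partial}\cH'',\qquad L_I''\to L_I\to L_I'\xrightarrow{\partial}L_I''.
$$
Here double primes refer to $Z_r$ and single primes to $\cX_{r+1}$. We need two observations.

(a) If $h'\in\cH'$ and $\partial h'\in\Fil_I\cH''$, then $h'$ lies in $\Fil_I\cH'$ modulo the image of $\bigcup_{I'}\Fil_{I'}\cH$. If $\partial h'=0$, then $h'$ lies in this image. Indeed, a leading term of $h'$ of index $I'>I$, or of any index when $\partial h'=0$, is killed by $\partial$. So it comes from $L_{I'}$. Subtract a lift and repeat.

(b) If $h\in\Fil_I\cH$ vanishes in $\cH'$, then $h$ comes from $\Fil_I\cH''$. Indeed, write the class of $h$ as $\sigma_I(z)$. Then $z$ vanishes in $L_I'$, so it comes from $L_I''$. Subtract a lift and repeat.

By (a), every element of $\cH$ is the sum of an element of some $\Fil_I\cH$ and an element coming from $\cH''$. So the filtration of $\cH$ is exhaustive.

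Now suppose that $\sigma_I(z)=0$. Then $z$ vanishes in $L_I'$, so it comes from some $z''\in L_I''$. Let $h''\in\Fil_I\cH''$ be a lift of $z''$. Its image lies in $\Fil_{<I}\cH$. By (b), we can change $h''$ by lower terms so that this image is zero. By (a), we then have $h''=\partial h'$ with $h'\in\Fil_I\cH'$. Thus $z''\in\partial L_I'$, and $z=0$.

So $\cX_r$ is good, and descending induction on $r$ proves the theorem. \hfill$\square$
\end{para}

\begin{exa}
Suppose that the anisotropic part of $q$ is similar to the Pfister form of a symbol $\alpha$ of degree $p$, or to its pure part. Then $\alpha_s=\alpha$ for all $s>r_0$. By Proposition \ref{rostcoh}, $H(\tR_\alpha^{\otimes j})$ is the part of $H(\cX_\alpha)$ on the diagonals $\leq2^{p-1}j$. So $\gr H(BO(q))$ is the subring of $H(\cX_\alpha)[v_1,\dots,v_n]$ spanned by the elements $c\,v_1^{i_1}\cdots v_n^{i_n}$ with
$$
(\text{diagonal of }c)\leq2^{p-1}\sum_{s>r_0}i_{2s}.
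$$
For a binary anisotropic part this ring is generated by $v_1,\dots,v_n$ and $v_{n+1}=\mu_\alpha v_n$. The relations are $\tau v_{n+1}=\alpha v_n$ and $\operatorname{Ann}(\alpha)\,v_{n+1}=0$, in agreement with \cite[Theorem 7.1]{T1}.
\end{exa}

Over the reals the ring itself can be read off inside \'etale cohomology. Let $\rho$ be the class of $-1$.

\begin{cor}
Let $q$ be any form of dimension $n$ over $\mathbb R$. Then $H(BO(q))$ has no $\tau$-torsion. It is the subring of $\zz/2[\rho,\tau^{\pm1},w_1,\dots,w_n]$ generated by $\rho$, $\tau$ and $H(\Gamma_1)$.
\end{cor}

\begin{proof}
Inverting $\tau$ gives \'etale cohomology, so it suffices to show that the coefficients in Theorem \ref{exc} have no $\tau$-torsion. All the $\alpha_s$ are powers of $\rho$. After inverting $\tau$, each coefficient becomes the domain $\zz/2[\rho,\tau^{\pm1}]$. By Proposition \ref{rostcoh}(2), each of its positive diagonals is generated over $\zz/2[\rho]$ by a product of classes $\mu_\alpha$ and $Q_J\gamma$. So we only need these classes to survive.

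The class $\mu_\alpha$ survives because a real quadric without real points has bounded \'etale cohomology, so that $R_\alpha$ does not split in the \'etale realization. By degree, $\mu_\alpha=Q_{p-2}\cdots Q_0\gamma$. Thus it is obtained from each $Q_J\gamma$ by Milnor operations. These commute with a power of $\tau$, so $Q_J\gamma$ survives as well.
\end{proof}

Two points remain open for a general form.

\begin{que}\label{que}
Is $H(\Gamma_d)\cdot H(\Gamma_{d'})\subset H(\Gamma_{d+d'})$ for every $q$? Is $H(BO(q))$ generated by $H(\Gamma_1)$ when $q$ is not excellent? By Theorem \ref{main}(3), both hold on each stratum.
\end{que}

\end{document}
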